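\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ch}{\mathcal H}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\co}{\mathcal O}
\newcommand{\si}{\sigma}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large\textbf{The Wick-ordered heat equation beyond the square-integrable regime}}
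\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent\textbf{Abstract:} We determine when the Wick-ordered heat equation
\[
\partial_t u=\Delta u+u\diamond\dot B,\qquad t>0,\ x\in\R^d,
\]
has a solution with finite mean. Here $\dot B$ is an \emph{arbitrary stationary Gaussian noise}, whose covariance may be singular and may change sign.

The construction has three steps: $(i)$ a parabolic frequency cut-off of the noise; $(ii)$ an estimate, in a norm of negative order, of the potential created by a Brownian path in each frequency shell; $(iii)$ a discretization of this potential on a much finer grid.

We obtain a sufficient condition and a necessary condition that differ only by logarithmic factors, and the power of the logarithm in the sufficient condition is optimal. For fractional noise this gives the exact range of solvability, for all Hurst indexes and all dimensions. The range contains spatial white noise on $\R^3$, for which the solution has no moment of order $p>1$.\par}

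\section{Introduction and main results}

\subsection{Introduction}

Our aim is to find out for which Gaussian noises one can solve the Wick-ordered heat equation, or Skorohod parabolic Anderson model,
\begin{equation}\label{eq}
\begin{cases}
\partial_t u=\Delta u+u\diamond\dot B,\quad t>0,\ x\in\R^d,\\
u(0,\cdot)=u_0 .
\end{cases}
\end{equation}
The symbol $\diamond$ means that the noise is integrated in the Skorohod sense. The noise is centered, Gaussian and stationary. Its law is given by a nonnegative symmetric tempered measure $\mu$ on $\R^{1+d}$:
\[
\E[\dot B(z)\dot B(z')]=\int e^{\imath\zeta\cdot(z-z')}\mu(d\zeta),\qquad z=(t,x),\quad \zeta=(\xi,\eta).
\]
The guiding example is the \emph{fractional noise} of Hurst indexes $H_0,\dots,H_d\in(0,1)$, for which
\begin{equation}\label{frac}
\mu(d\zeta)=c\,m_0(d\xi)\prod_{i=1}^d m_i(d\eta_i),\qquad m_i(dy)=|y|^{1-2H_i}dy,\quad c>0 .
\end{equation}
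We also allow $H_0=1$, with $m_0=\delta_0$. The noise is then independent of time.

\smallskip

Equation \eqref{eq} is usually solved by summing its chaos expansion in $L^2(\Omega)$. For nonnegative covariances this works under Dalang's condition \cite{Dal,HHNT}. For rough fractional noises, sufficient conditions and necessary conditions were obtained by X.~Chen \cite{Ch1,Ch2}, by Z.-Q.~Chen and Hu \cite{CH}, and by Liu, Hu and Wang \cite{LHW}. All these existence results lie in the region $H_1+\dots+H_d\geq d-1$. The basic example outside it is spatial white noise on $\R^3$. There every chaos is finite, but the series diverges at all positive times \cite{Hu}.

\smallskip

The equation itself makes sense for solutions that are only integrable. Quastel, Ram\'irez and Vir\'ag \cite{QRV} developed this point of view, and theirs is the work closest to ours. For \emph{planar} white noise they continued the solution past the time at which its second moment explodes. They also represented it as a randomized shift in the sense of Shamov \cite{Sha}: it is the density, with respect to white noise, of white noise plus an independent Brownian occupation measure. They regard the dimension as crucial, and write that the shift representation is not expected to hold in dimension three. Their integral has since been applied in \cite{LSWZ} to an equation arising from the pinning model. To our knowledge, it has remained open whether \eqref{eq} can be solved for white noise on $\R^3$, and more generally where solvability ends.

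\smallskip

Three obstacles stand in the way of an answer.

\smallskip
\noindent
$(i)$ When $H_1+\dots+H_d<d-1$, no moment of order $p>1$ is finite, even for a short time. There is thus no local $L^2$-solution to start from.

\smallskip
\noindent
$(ii)$ For a rough noise the covariance changes sign. The interaction of two Brownian paths is then not an intersection local time, and it is finite only because of cancellations.

\smallskip
\noindent
$(iii)$ An integrable random variable need not have square-integrable chaos components. So the divergence of one chaos does not by itself exclude a solution.

\smallskip

Our frequency cut-off comes from the work of Deya and Marty \cite{DM} on the numerical approximation of the additive equation. They restrict the harmonizable representation of the noise to a parabolic frequency box, work in a norm of negative order, and discretize on a grid that is polynomially finer than the cut-off scale. Our three steps resemble theirs, but concern another random field, namely the potential that one Brownian path creates for a second path through the covariance of the noise.

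\medskip
\noindent
\textbf{(1) Frequency cut-off.} Restricting the noise to $\{|\xi|\leq4^n,\ |\eta|\leq2^n\}$ produces a positive martingale $(u^n)$. Solvability is equivalent to its uniform integrability. By the size-biasing argument of multiplicative chaos theory \cite{KP,Sha}, it suffices to bound an exponential moment in one Brownian path while a second path is \emph{frozen}.

\medskip
\noindent
\textbf{(2) A norm of negative order.} The frozen path creates a potential which is in general only a distribution. We measure it through the solution of the linear heat equation that has this potential as its source, as in the It\^o--Tanaka trick \cite{FGP}. In each frequency shell, and at each base point, the resulting quantity has exponential tails.

\medskip
\noindent
\textbf{(3) Discretization.} The estimate must hold at all base points at once. In the shell of frequency $2^k$ we replace the base points by a grid of mesh $2^{-5k}$, which costs only a factor $k$. The high frequencies then form a small potential, and Khas'minskii's lemma gives the exponential moment.

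\medskip

For the converse we treat the problem as one of detection, in the spirit of \cite{BP}. We build a linear and a quadratic statistic of the noise, and show that one of them reveals the hidden Brownian path.

\subsection{Main approximation scheme}

Let $\ch$ be the real Hilbert space of functions $h\in L^2(\mu;\mathbb C)$ with $h(-\zeta)=\overline{h(\zeta)}$, with product $\langle h,g\rangle=\int h\bar g\,d\mu$. Let $W$ be an isonormal Gaussian process on $\ch$. We set
\[
e_z(\zeta):=e^{\imath\zeta\cdot z},\qquad D_n:=\{|\xi|\leq4^n,\ |\eta|\leq2^n\},\qquad C_n:=D_n\setminus D_{n-1}.
\]
The cut-off noise is the smooth field $\dot B^n(z):=W(\1_{D_n}e_z)$. We write $\cf_n$ for the $\si$-field generated by the $W(h)$ with $h$ supported in $D_n$. For a continuous path $X$ in $\R^d$ and $h\in\ch$, put
\[
A_t^n(X):=\1_{D_n}\int_0^te_{(s,X_s)}\,ds\in\ch,\qquad \ce(h):=\exp\big(W(h)-\tfrac12\|h\|^2\big).
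\]
Thus $W(A^n_t(X))=\int_0^t\dot B^n(s,X_s)ds$.

All Brownian motions have generator $\Delta$ and kernel $p_t$. The symbol $\E$ refers to the noise and $\bE$ to the paths, and $\bE^t_{y,x}$ is the expectation for the bridge from $y$ to $x$ in time $t$. An \emph{initial condition} is a nonzero nonnegative measure $u_0$ with $p_t*u_0(x)<\infty$ for all $t>0$ and $x$. We write $u_0=1$ for Lebesgue measure. The approximation of \eqref{eq} is
\begin{equation}\label{un}
u^n(t,x):=\int u_0(dy)\,p_t(x-y)\,\bE^t_{y,x}\big[\ce(A^n_t(X))\big].
\end{equation}
For each $(t,x)$ it is a positive $(\cf_n)$-martingale with mean $p_t*u_0(x)$.

Two quantities govern its behavior. Let $L(\zeta):=|\eta|^2-\imath\xi$ and $\nu:=\mu/|L|^2$. For a symmetric Borel set $S\subset D_0^c$, define
\begin{equation}\label{sirho}
\si(S):=\nu(S),\qquad \vr(S)^2:=\iint_{S\times S}\frac{(\eta\cdot\eta')^2}{|1+L(\zeta+\zeta')|^2}\,\nu(d\zeta)\nu(d\zeta').
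\end{equation}
For $k\geq1$ we write $\si_k:=\si(C_k)$ and $\vr_k:=\vr(C_k)$.

\begin{remark}
Both quantities come from the additive equation. Let $\Psi$ be the stationary solution of $\partial_t\Psi=\Delta\Psi+\dot B$, with frequencies restricted to a bounded set $S$. Then $\si(S)$ is the variance of $\Psi(z)$, and $2\vr(S)^2$ is the variance of $(1+\partial_t-\Delta)^{-1}|\nabla\Psi|^2(z)$.
\end{remark}

\subsection{Main solvability statements}

Solutions are understood in the $L^1$ Skorohod sense of Definition \ref{def}.

\begin{theorem}\label{main}
Let $\dot B$ be a centered stationary Gaussian noise on $\R^{1+d}$.

\smallskip
\noindent
$(i)$ Assume that
\begin{equation}\label{suff}
\sum_{k\geq1}k\,(\si_k+\vr_k)<\infty .
\end{equation}
Then, for every initial condition, \eqref{eq} has a unique global solution $u$. For all $t>0$ and $x\in\R^d$, one has $u^n(t,x)\to u(t,x)$ almost surely and in $L^1(\Omega)$, and $u(t,x)>0$ almost surely.

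\smallskip
\noindent
$(ii)$ If \eqref{eq} has a solution on some interval $(0,T]$, for $u_0=1$ or for $u_0=\delta_0$, then
\begin{equation}\label{nec}
\si(D_0^c)+\vr(D_0^c)<\infty,\qquad\text{and in particular}\qquad\sum_{k\geq1}(\si_k+\vr_k^2)<\infty .
\end{equation}

\noindent
$(iii)$ Assertion $(i)$ becomes false if the weight $k$ in \eqref{suff} is replaced by $k^\gamma$, for any $\gamma<1$.
\end{theorem}

By the Cauchy--Schwarz inequality, \eqref{suff} holds as soon as $\sum_k(k\si_k+k^4\vr_k^2)<\infty$. The two conditions therefore differ only by powers of the logarithm of the frequency. For fractional noise they coincide.

\begin{theorem}\label{main-frac}
Let $\mu$ be given by \eqref{frac}, with $H_0\in(0,1]$ and, after relabeling, $0<H_1\leq\dots\leq H_d<1$. Set
\[
\alpha:=2H_0+\sum_{i=1}^dH_i-d,\qquad \theta:=2(3-4H_0)_++(3-4H_1)+\sum_{i=2}^d(3-4H_i)_+ .
\]
If
\begin{equation}\label{cond}
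\alpha>0\qquad\text{and}\qquad\theta<4,
\end{equation}
then the conclusions of Theorem \ref{main}$(i)$ hold. Otherwise there is no solution on any time interval, whether $u_0=1$ or $u_0=\delta_0$.

Moreover, if \eqref{cond} holds, $u_0=1$ and $H_1+\dots+H_d<d-1$, then $\E[u(t,x)^p]=\infty$ for all $p>1$, $t>0$ and $x\in\R^d$.
\end{theorem}

\begin{corollary}\label{cor}
For spatial white noise on $\R^d$, with $u_0=1$ or $u_0=\delta_0$, equation \eqref{eq} is solvable if and only if $d\leq3$. For $d=3$, let $X$ be a Brownian motion or a Brownian bridge on $[0,t]$, independent of $\dot B$. Then the laws of
\[
\dot B+\int_0^t\delta_{X_s}\,ds\qquad\text{and}\qquad\dot B
\]
on $\mathcal S'(\R^3)$ are mutually absolutely continuous.
\end{corollary}

\begin{remark}
So the shift representation of \cite{QRV} does hold for the Wick-ordered equation in dimension three. We make no claim about the three-dimensional equation of \cite{HL}, which is renormalized by constants and is a different object.
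\end{remark}

\begin{remark}
For $d=1$, condition \eqref{cond} reads $2H_0+H_1>\frac54$. For a noise that is white in space with $d=3$, it reads $H_0>\frac34$. For $H_0\geq\frac12$, it is equivalent to the first three of the four inequalities given in \cite[Theorem 1.1]{LHW} for the finiteness of each chaos. The fourth inequality plays no role here.
\end{remark}

Section \ref{sec:def} reduces solvability to uniform integrability. Section \ref{sec:shell} carries out steps (2) and (3). Parts $(i)$ and $(ii)$ of Theorem \ref{main} are proved in Section \ref{sec:removal}, and applied to fractional noise in Section \ref{sec:frac}. Section \ref{sec:opt} proves part $(iii)$ and lists what remains open. Throughout, $\lesssim$ hides a constant that is independent of the frequency parameters and of the order of the moments.

\section{Definition of the solution}\label{sec:def}

Let $\ch_b$ be the set of elements of $\ch$ with bounded support. For $h\in\ch_b$, the function $V_h(z):=\langle h,e_z\rangle$ is real, smooth and bounded. It is the covariance of $W(h)$ with $\dot B(z)$. A \emph{test variable} is a random variable
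\[
F=\varphi(W(h_1),\dots,W(h_m)),\qquad \varphi\in C^1_b(\R^m),\quad h_1,\dots,h_m\in\ch_b,
\]
and we set $\mathcal D_zF:=\sum_i\partial_i\varphi(W(h_1),\dots,W(h_m))V_{h_i}(z)$.

Following \cite{QRV}, we write the mild form of \eqref{eq} through the duality that defines the Skorohod integral.

\begin{definition}\label{def}
A solution of \eqref{eq} on $(0,T]$ is a jointly measurable, $\si(W)$-measurable field $u$ such that $\E|u(t,x)|\leq C\,p_t*u_0(x)$ for some constant $C$, and
\begin{equation}\label{mild}
\E[u(t,x)F]=p_t*u_0(x)\,\E[F]+\int_0^t\!\!\int_{\R^d}p_{t-s}(x-y)\,\E\big[u(s,y)\mathcal D_{(s,y)}F\big]\,dy\,ds
\end{equation}
for all $(t,x)\in(0,T]\times\R^d$ and all test variables $F$. A global solution is a solution on every $(0,T]$.
\end{definition}

The next proposition is the analogue, for our cut-off, of the projection argument in \cite{QRV}.

\begin{proposition}\label{prop:ui}
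There is a solution on $(0,T]$ if and only if $(u^n(t,x))_n$ is uniformly integrable for every $(t,x)\in(0,T]\times\R^d$. The solution is then unique, and $u^n(t,x)=\E[u(t,x)|\cf_n]$.
\end{proposition}

In particular, a solution given by an $L^2$-convergent chaos series is a solution in our sense.

For a functional $U$ of $W$ and $a\in\ch$, we denote by $U(W+a)$ the functional obtained on replacing each $W(h)$ by $W(h)+\langle h,a\rangle$. The Cameron--Martin formula states that
\begin{equation}\label{CM}
\E[\ce(a)U(W)]=\E[U(W+a)].
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ui}]
\emph{Step 1: The cut-off equation.} Let $F$ be a test variable with all $h_i$ supported in $D_n$. Set $\psi(v):=\E\,\varphi((W(h_i)+v_i)_i)$ and $I_t:=(\int_0^tV_{h_i}(s,X_s)ds)_i$. By \eqref{CM},
\begin{equation}\label{shift}
\E[u^n(t,x)F]=\int u_0(dy)\,p_t(x-y)\,\bE^t_{y,x}[\psi(I_t)].
\end{equation}
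Insert $\psi(I_t)=\psi(0)+\sum_i\int_0^t\partial_i\psi(I_s)V_{h_i}(s,X_s)ds$ and condition on $X_s$. Formula \eqref{shift}, used at time $s$ with $\partial_i\varphi$ in place of $\varphi$, then shows that $u^n$ satisfies \eqref{mild} for this $F$.

If the martingales are uniformly integrable, $u:=\liminf_nu^n$ satisfies $\E[u|\cf_n]=u^n$. Since $F$ and $\mathcal D_zF$ are $\cf_n$-measurable for large $n$, the field $u$ is a solution.

\smallskip
\noindent
\emph{Step 2: The converse.} Let $u$ be a solution and let $h\in\ch$ be supported in $D_n$. By Step 1, the function $f(t,x):=\E[(u-u^n)(t,x)e^{\imath W(h)}]$ satisfies
\[
f(t,x)=\imath\int_0^t\!\!\int p_{t-s}(x-y)V_h(s,y)f(s,y)\,dy\,ds,\qquad|f(t,x)|\leq C'p_t*u_0(x).
\]
After $m$ iterations, $|f(t,x)|\leq C'(t\|V_h\|_\infty)^m\,p_t*u_0(x)/m!$. Hence $f=0$. As $h$ is arbitrary, $\E[u(t,x)|\cf_n]=u^n(t,x)$. This gives uniform integrability. It also gives uniqueness, because the $\cf_n$ generate $\si(W)$.
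\end{proof}

Our non-existence results all rest on the following consequence.

\begin{lemma}\label{lem:test}
Assume that \eqref{eq} has a solution on $(0,T]$ for $u_0=1$ or $u_0=\delta_0$. Let $X$ be a Brownian motion from $0$ and $\tau$ a random time in $(0,T]$, with $W,X,\tau$ independent. Let $U_n$ be $\cf_n$-measurable. If $U_n(W)\to0$ in probability along a subsequence, then so does $U_n(W+A^n_\tau(X))$.
\end{lemma}

\begin{proof}
We claim that $Z^n_t:=\bE[\ce(A^n_t(X))]$ converges in $L^1$ for each $t\leq T$. If $u_0=\delta_0$, then $Z^n_t=\int u^n(t,x)dx$, and the claim follows by dominated convergence. If $u_0=1$, time reversal gives
\[
u^n(t,x)=\bE\Big[\ce\Big(e_{(t,x)}\overline{A^n_t(X)}\Big)\Big].
\]
Since $h\mapsto e_{(t,x)}\bar h$ is a linear isometry of $\ch$, the sequences $(u^n(t,x))_n$ and $(Z^n_t)_n$ have the same law, and the claim follows again.

By dominated convergence, $\bar Z^n:=\bE[\ce(A^n_\tau(X))]$ also converges in $L^1$. By \eqref{CM}, the probability that $|U_n(W+A^n_\tau(X))|>\delta$ equals $\E[\bar Z^n\1_{\{|U_n|>\delta\}}]$. This tends to $0$ by uniform integrability.
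\end{proof}

\section{The potential of a frozen path}\label{sec:shell}

A bridge will be read forward from one end and backward from the other, so we need both directions of time. For $\ep\in\{-1,1\}$ and a Brownian motion $X$ from $0$, set
\[
Y^\ep_s:=(\ep s,X_s),\qquad L_\ep(\zeta):=|\eta|^2-\imath\ep\xi,\qquad\text{so that}\quad\bE[e^{\imath\zeta\cdot Y^\ep_s}]=e^{-sL_\ep(\zeta)}.
\]
Let $a\in\ch_b$ vanish on $D_0$. The function $w^\ep_a(z):=\langle a,e_z/L_\ep\rangle$ is smooth, is bounded together with its derivatives, and solves
\begin{equation}\label{pde}
(\ep\partial_t+\Delta)w^\ep_a=-V_a .
\end{equation}
With $\nabla$ the spatial gradient, we define
\begin{equation}\label{norm}
[a]_{z,\ep}^2:=w^\ep_a(z)^2+\int_0^\infty e^{-s}\,\bE\big|\nabla w^\ep_a(z+Y^\ep_s)\big|^2ds,\qquad \|a\|_\Lambda:=\max_{\ep=\pm1}\,\sup_{z\in\Lambda}\,[a]_{z,\ep}.
\end{equation}
Each $[\cdot]_{z,\ep}$ is a Hilbertian seminorm, and $\|a\|_\Lambda$ is our negative-order measure of the potential $V_a$. The central estimate of the paper is the following.

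\begin{proposition}\label{prop:shell}
Fix $t>0$, $x,y\in\R^d$ and a compact set $\Lambda\subset\R^{1+d}$. Let $X'$ be a Brownian bridge from $y$ to $x$ in time $t$, and let $a_k:=\1_{C_k}\int_0^te_{(s,X'_s)}ds$. Then, for all $k\geq1$,
\[
\bE\|a_k\|_\Lambda\lesssim k\,(\si_k+\vr_k).
\]
\end{proposition}

\subsection{Preliminary estimates}

We use three classical facts.

\smallskip
\noindent
\textbf{(K)} \emph{Khas'minskii's lemma} \cite{Kha}. Let $f\geq0$ be a Borel function that vanishes outside a set $\Lambda\subset\R^{1+d}$. Suppose that $\bE\int_0^tf(z+Y^\ep_s)ds\leq b$ for all $z\in\Lambda$. Then $\bE(\int_0^tf(z+Y^\ep_s)ds)^m\leq m!\,b^m$ for all $z\in\Lambda$ and all integers $m\geq1$. (Order the $m$ times and apply the Markov property.)

\smallskip
\noindent
\textbf{(B)} \emph{The Burkholder--Davis--Gundy inequality} \cite{Dav,KS}. For a continuous martingale $M$ in a Hilbert space with $M_0=0$, and for $p\geq2$, one has $\|M_t\|_{L^p}\leq C\sqrt p\,\|\langle M\rangle_t^{1/2}\|_{L^p}$, where $C$ is an absolute constant.

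\smallskip
\noindent
\textbf{(H)} \emph{Half bridges.} Let $X$ be a bridge from $y$ to $x$ in time $t$. The laws of $(s,X_s)_{s\leq t/2}$ and $(t-s,X_{t-s})_{s\leq t/2}$ have densities with respect to the laws of $(0,y)+Y^1$ and $(t,x)+Y^{-1}$, respectively. Both densities are bounded by $p_{t/2}(0)/p_t(x-y)$.

\smallskip

Fix a bounded symmetric Borel set $S\subset D_0^c$, and write $\si=\si(S)$, $\vr=\vr(S)$ and $G^\ep_z:=\1_Se_z/L_\ep\in\ch$. It\^o's formula gives
\begin{equation}\label{ito}
\1_S\int_0^te_{z+Y^\ep_s}\,ds=G^\ep_z-G^\ep_{z+Y^\ep_t}+M_t,\qquad M_t:=\sum_{j=1}^d\int_0^t\partial_jG^\ep_{z+Y^\ep_s}\,dX^j_s .
\end{equation}

\begin{lemma}\label{lem:fourier}
For all $z,z'\in\R^{1+d}$ and $\ep,\ep'\in\{-1,1\}$,
\begin{align}
\big[G^{\ep'}_{z'}\big]_{z,\ep}^2&\leq\si(\si+\vr),\label{f1}\\
\int_0^\infty e^{-r}\,\bE\sum_{j=1}^d\big[\partial_jG^{\ep'}_{z'+Y^{\ep'}_r}\big]_{z,\ep}^2\,dr&\leq\vr(\si+\vr).\label{f2}
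\end{align}
\end{lemma}

\begin{proof}
We have $\langle G^\ep_z,G^{\ep'}_{z'}\rangle=g(z-z')$, where
\[
g(z):=\int_Se^{\imath\zeta\cdot z}\kappa(d\zeta),\qquad \kappa:=\frac{\mu}{L_\ep\overline{L_{\ep'}}} .
\]
The function $g$ is real and $|\kappa|=\nu$. Hence $|g|\leq\si$, and
\begin{equation}\label{squares}
\begin{split}
|\nabla g(z)|^2&=-\iint_{S\times S}(\eta\cdot\eta')\,e^{\imath(\zeta+\zeta')\cdot z}\kappa(d\zeta)\kappa(d\zeta'),\\
|\nabla^2g(z)|^2&=\iint_{S\times S}(\eta\cdot\eta')^2\,e^{\imath(\zeta+\zeta')\cdot z}\kappa(d\zeta)\kappa(d\zeta').
\end{split}
\end{equation}
Call an \emph{average} any of the operations $f\mapsto\int_0^\infty e^{-s}\bE f(\cdot\pm Y^{\pm1}_s)ds$. Each average multiplies the integrands in \eqref{squares} by a factor of modulus $|1+L(\zeta+\zeta')|^{-1}$. A double average of $|\nabla^2g|^2$ is therefore at most $\vr^2$. A single average of $|\nabla g|^2$ is at most
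\[
\iint_{S\times S}\frac{|\eta\cdot\eta'|}{|1+L(\zeta+\zeta')|}\,\nu(d\zeta)\nu(d\zeta')\leq\si\vr,
\]
by the Cauchy--Schwarz inequality. The left side of \eqref{f1} is $g^2$ plus a single average of $|\nabla g|^2$. The left side of \eqref{f2} is a single average of $|\nabla g|^2$ plus a double average of $|\nabla^2g|^2$.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $T>0$, $t\leq T$ and $a:=\1_S\int_0^te_{z'+Y^{\ep'}_r}dr$. For every even integer $p\geq2$,
\[
\big(\bE[a]_{z,\ep}^p\big)^{1/p}\leq C_T\,p\,(\si+\vr),
\]
where $C_T$ depends only on $T$.
\end{lemma}

\begin{proof}
We use \eqref{ito}. By \eqref{f1}, each of the two boundary terms has seminorm at most $\si+\vr$. Regard $M$ as a martingale in the Hilbert space defined by $[\cdot]_{z,\ep}$. Its bracket is
\[
\langle M\rangle_t=2\int_0^tf(z'+Y^{\ep'}_r)dr,\qquad f(z''):=\sum_j[\partial_jG^{\ep'}_{z''}]^2_{z,\ep}.
\]
Since \eqref{f2} holds for every starting point, (K) applies with $\Lambda=\R^{1+d}$ and $b=e^T(\si+\vr)^2$. It gives $\|\langle M\rangle_t\|_{L^{p/2}}\leq p\,e^T(\si+\vr)^2$. We conclude with (B).
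\end{proof}

\subsection{Proof of Proposition \ref{prop:shell}}

\emph{Step 1: One base point.} Split the integral defining $a_k$ at time $t/2$. By (H) and Lemma \ref{lem:mom}, for all $z$, $\ep$ and all even $p$,
\begin{equation}\label{onepoint}
\big(\bE[a_k]_{z,\ep}^p\big)^{1/p}\lesssim p\,(\si_k+\vr_k).
\end{equation}

\noindent
\emph{Step 2: Discretization.} On $C_k$ we have $|a_k|\leq t$, $|\zeta|\lesssim4^k$, $|\eta|\leq2^k$ and $|L|\lesssim4^k$. So the Lipschitz constants of $w^\ep_{a_k}$ and $\nabla w^\ep_{a_k}$ on $\R^{1+d}$ are at most
\[
t\int_{C_k}\frac{|\zeta|(1+|\eta|)}{|L(\zeta)|}\,\mu(d\zeta)\lesssim2^{5k}\si_k .
\]
The triangle inequality in \eqref{norm} then gives $|[a_k]_{z,\ep}-[a_k]_{z',\ep}|\lesssim2^{5k}\si_k|z-z'|$.

Let $\Lambda_k$ be the set of points of the grid $2^{-5k}\mathbb Z^{1+d}$ within distance $d+1$ of $\Lambda$. It has $\lesssim2^{5k(d+1)}$ elements. By \eqref{onepoint},
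\[
\bE\|a_k\|_\Lambda\lesssim\si_k+\Big(\sum_{\ep}\sum_{z\in\Lambda_k}\bE[a_k]^p_{z,\ep}\Big)^{1/p}\lesssim\si_k+2^{5k(d+1)/p}\,p\,(\si_k+\vr_k).
\]
The choice $p=2k$ ends the proof.\qed

\section{Removal of the cut-off}\label{sec:removal}

\subsection{Proof of Theorem \ref{main}$(i)$}

Fix $t,x,y$, and let $X,X'$ be independent bridges from $y$ to $x$ in time $t$, with expectations $\bE$ and $\bE'$. We shall prove that $Z^n:=\bE[\ce(A^n_t(X))]$ is uniformly integrable. Dominated convergence in the variable $y$ then shows that \eqref{un} converges in $L^1$, and Proposition \ref{prop:ui} applies.

Take $R>|x|+|y|$ and $\Lambda:=[0,t]\times\{|\cdot|\leq R\}$. Let $\co$ be the set of paths whose graph lies in $\Lambda$.

\smallskip
\noindent
\emph{Step 1: An exponential moment with one path frozen.} We claim that, for almost every $X'$,
\begin{equation}\label{quenched}
\Theta(X'):=\sup_n\bE\Big[\1_\co(X)\exp\big\langle A^n_t(X),A^n_t(X')\big\rangle\Big]<\infty .
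\end{equation}
By \eqref{suff} and Proposition \ref{prop:shell}, $\sum_k\|a_k\|_\Lambda<\infty$ for almost every $X'$. Fix such a path. Choose $m=m(X')$ so large that $\beta:=\sum_{k>m}\|a_k\|_\Lambda$ satisfies $32e^t\beta^2\leq1$.

The frequencies in $D_m$ contribute at most $t^2\mu(D_m)$ to the exponent in \eqref{quenched}. For $n>m$, the other frequencies contribute
\[
\int_0^tV_a(s,X_s)\,ds,\qquad\text{where}\quad a:=\sum_{m<k\leq n}a_k\quad\text{and}\quad\|a\|_\Lambda\leq\beta .
\]
By the Cauchy--Schwarz inequality and (H), it is enough to bound
\begin{equation}\label{half}
\bE\Big[\1_{\{z+Y^\ep_s\in\Lambda\text{ for all }s\leq t/2\}}\exp\Big(2\int_0^{t/2}V_a(z+Y^\ep_s)\,ds\Big)\Big]
\end{equation}
uniformly in $n$, for $z\in\Lambda$ and $\ep=\pm1$. Here $Y^\ep_s=(\ep s,\tilde X_s)$ for a free Brownian motion $\tilde X$. On the event in \eqref{half}, equation \eqref{pde} and It\^o's formula give
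\[
\int_0^{t/2}V_a(z+Y^\ep_s)\,ds\leq2\beta+M,\qquad M:=\int_0^{t/2}(\1_\Lambda\nabla w^\ep_a)(z+Y^\ep_s)\cdot d\tilde X_s .
\]
By \eqref{norm}, (K) applies to $f=\1_\Lambda|\nabla w^\ep_a|^2$ with $b=e^t\beta^2$. Since $\bE\,e^{4M-8\langle M\rangle}\leq1$, the Cauchy--Schwarz inequality yields
\[
\big(\bE\,e^{2M}\big)^2\leq\bE\,e^{8\langle M\rangle}=\bE\exp\Big(16\int_0^{t/2}f(z+Y^\ep_s)ds\Big)\leq\sum_{j\geq0}(16e^t\beta^2)^j\leq2 .
\]
So \eqref{half} is at most $\sqrt2\,e^{4\beta}$, which proves \eqref{quenched}.

\smallskip
\noindent
\emph{Step 2: Uniform integrability.} Set $Z^n_R:=\bE[\1_\co(X)\ce(A^n_t(X))]$. For fixed $X'$, the variable $Z^n_R(W+A^n_t(X'))$ has mean at most $\Theta(X')$. By \eqref{CM} and Markov's inequality, for every $\la>0$,
\[
\E\big[Z^n_R\1_{\{Z^n_R>\la\}}\big]=\bE'\Big[\1_\co(X')\,\PP\big(Z^n_R(W+A^n_t(X'))>\la\big)\Big]\leq\bE'\Big[1\wedge\frac{\Theta(X')}{\la}\Big].
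\]
The last term does not depend on $n$, and it tends to $0$ as $\la\to\infty$. Thus $(Z^n_R)_n$ is uniformly integrable. Moreover $\E|Z^n-Z^n_R|$ equals the probability that $X\notin\co$, which does not depend on $n$ and tends to $0$ as $R\to\infty$. Hence $(Z^n)_n$ is uniformly integrable too.

\smallskip
\noindent
\emph{Step 3: Positivity.} Take an orthonormal basis $(h_j)$ of $\ch$ contained in $\ch_b$. Define $u^{n,m}$ as in \eqref{un}, with $A^n_t(X)$ replaced by its projection on the orthogonal complement of $h_1,\dots,h_m$. For every path and every $n$, we have $|\langle h_j,A^n_t(X)\rangle|\leq t\|h_j\|_{L^1(\mu)}$. The ratio $u^n/u^{n,m}$ therefore lies between two positive finite random variables that do not depend on $n$. Up to null sets,
\[
\{u(t,x)>0\}=\{\liminf_nu^{n,m}(t,x)>0\}\qquad\text{for every }m.
\]
This is a tail event of the independent sequence $(W(h_j))$. Since $\E[u(t,x)]>0$, it has probability one.\qed

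\subsection{Proof of Theorem \ref{main}$(ii)$}

Suppose that a solution exists on $(0,T]$ and that \eqref{nec} fails. We take $S=D_n\setminus D_0$ and $\ep=1$ in Section \ref{sec:shell}, and omit $n$ and $\ep$ from the notation. By monotone convergence, $\si+\vr\to\infty$. Along a subsequence, either $\vr\lesssim\si$ or $\si/\vr\to0$.

Let $\tau$ be uniform on $(0,T]$ and independent of $(W,X)$. By \eqref{ito},
\begin{equation}\label{a}
a:=\1_SA^n_\tau(X)=G_0-G_{Y_\tau}+M_\tau .
\end{equation}
On the half-plane $\{\operatorname{Re}\la\geq0\}$, consider
\[
\chi(\la):=\bE[e^{-\la\tau}],\qquad\omega(\la):=\bE\int_0^\tau e^{-\la s}ds=\frac{1-\chi(\la)}{\la}.
\]
Both functions are continuous, and $\omega(0)=T/2$. For $\la\neq0$ we have $|\chi(\la)|<1$ and $|\chi(\la)|\leq2/(T|\la|)$. It follows that
\begin{equation}\label{chi}
\operatorname{Re}(1-\chi(\la))\geq c>0\quad\text{for }|\la|\geq1,\qquad\qquad|\omega(\la)|\asymp|1+\la|^{-1}.
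\end{equation}

\noindent
\emph{Case 1: $\vr\lesssim\si$.} Here $\si\to\infty$. The linear statistic $W(G_0)/\si$ has variance $1/\si$, so it tends to $0$. By Lemma \ref{lem:test}, $\langle G_0,a\rangle/\si\to0$ in probability. Since $|\langle G_0,a\rangle|\leq[a]_{0,1}$, this sequence is bounded in $L^2$ by Lemma \ref{lem:mom}. Its mean must therefore tend to $0$. But $|L|\geq1$ on $S$, so \eqref{a} and \eqref{chi} give
\[
\bE\langle G_0,a\rangle=\int_S\operatorname{Re}\big(1-\chi(L(\zeta))\big)\,\nu(d\zeta)\geq c\,\si .
\]
This is a contradiction.

\smallskip
\noindent
\emph{Case 2: $\si/\vr\to0$.} Here $\vr\to\infty$. We introduce a deterministic nonnegative operator on $\ch$ and the associated quadratic statistic:
\[
K:=\bE\int_0^\tau\sum_j\partial_jG_{Y_s}\otimes\partial_jG_{Y_s}\,ds,\qquad U:=\bE\int_0^\tau\sum_j\Big(W(\partial_jG_{Y_s})^2-\|\partial_jG_{Y_s}\|^2\Big)ds .
\]
By \eqref{squares}, in which now $\kappa=\nu$, and by \eqref{chi},
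\[
\|K\|_{\mathrm{HS}}^2=\iint_{S\times S}(\eta\cdot\eta')^2\,\big|\omega(L(\zeta+\zeta'))\big|^2\nu(d\zeta)\nu(d\zeta')\asymp\vr^2 .
\]
For $b$ supported in $S$ we have $\langle b,Kb\rangle\leq e^T[b]^2_{0,1}$. Lemma \ref{lem:mom}, with $p=4$, and \eqref{f1} thus give
\begin{equation}\label{upper}
\bE\langle a,Ka\rangle^2\lesssim\vr^4,\qquad\sup_z\,\langle G_z,KG_z\rangle=o(\vr^2).
\end{equation}
It\^o's isometry gives $\bE\langle M_\tau,KM_\tau\rangle=2\|K\|^2_{\mathrm{HS}}$. Together with \eqref{a} and \eqref{upper}, this shows that for large $n$,
\begin{equation}\label{lower}
\bE\langle a,Ka\rangle\geq c\,\vr^2 .
\end{equation}

The statistic $U$ is centered with variance $2\|K\|_{\mathrm{HS}}^2$, so $U/\vr^2\to0$ in probability. Under the shift it becomes
\[
U(W+A^n_\tau(X))=U+2W(Ka)+\langle a,Ka\rangle .
\]
The second moment of $W(Ka)$ is $\bE\|Ka\|^2\leq\|K\|_{\mathrm{HS}}\,\bE\langle a,Ka\rangle\lesssim\vr^3$, so $W(Ka)/\vr^2\to0$ as well. Lemma \ref{lem:test} now forces $\langle a,Ka\rangle/\vr^2\to0$ in probability. By \eqref{upper} its mean tends to $0$, which contradicts \eqref{lower}.

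Finally, the integrand in \eqref{sirho} is nonnegative, so $\sum_k\vr_k^2\leq\vr(D_0^c)^2$.\qed

\section{Application to the fractional noise}\label{sec:frac}

Given Theorem \ref{main}, the first part of Theorem \ref{main-frac} reduces to the following computation.

\begin{proposition}\label{prop:frac}
For the measure \eqref{frac}, conditions \eqref{suff}, \eqref{nec} and \eqref{cond} are equivalent.
\end{proposition}

\begin{proof}
By Theorem \ref{main}, \eqref{suff} implies \eqref{nec}. The dilation $(\xi,\eta)\mapsto(\la^2\xi,\la\eta)$ multiplies the $\nu$-measure of a set by $\la^{-2\alpha}$, also when $H_0=1$. Hence
\begin{equation}\label{sik}
\si_k=4^{-(k-1)\alpha}\si_1,\qquad 0<\si_1<\infty .
\end{equation}
To study $\vr$, we set
\[
\Phi(S):=\iint_{S\times S}(\eta\cdot\eta')^2\,\1_{D_0}(\zeta+\zeta')\,\nu(d\zeta)\nu(d\zeta').
\]

\noindent
\emph{Step 1: \eqref{cond} implies \eqref{suff}.} If $\zeta,\zeta'\in C_k$, then $\zeta+\zeta'\in D_{k+1}$. On that set, $|1+L|^{-2}\lesssim\sum_{j=0}^{k+1}16^{-j}\1_{D_j}$. Rescaling the $j$-th term with $\la=2^j$ gives
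\begin{equation}\label{rhok}
\vr_k^2\lesssim\sum_{j=0}^{k+1}16^{-j\alpha}\,\Phi(C_{k-j}).
\end{equation}
Let $m\geq-1$ and $N=2^m$. On $C_m$ we have $|L|\asymp N^2$. If $\zeta+\zeta'\in D_0$, then $(\eta\cdot\eta')^2\lesssim\sum_l(1+|\eta_l|)^4$. Also $m_i([y-1,y+1])\lesssim(1+|y|)^{1-2H_i}$. Integrating first in $\zeta'$, we find
\[
\Phi(C_m)\lesssim N^{-8}\sum_{l=1}^d\int_{|\xi|\leq N^2}(1+|\xi|)^{1-2H_0}m_0(d\xi)\prod_{i=1}^d\int_{|y|\leq N}(1+|y|)^{1-2H_i+4\cdot\1_{\{i=l\}}}\,m_i(dy).
\]
Let $\delta>0$. The $\xi$-integral is $\lesssim N^{2(3-4H_0)_++\delta}$. The factor with $i=l$ is $\lesssim N^{4+(3-4H_l)}$, and each other factor is $\lesssim N^{(3-4H_i)_++\delta}$. The total exponent is largest for $l=1$, so
\[
\Phi(C_m)\lesssim N^{\theta-4+d\delta}.
\]
Under \eqref{cond}, choose $\delta$ with $\theta-4+d\delta<0$. Then \eqref{sik} and \eqref{rhok} show that $\si_k$ and $\vr_k$ decay geometrically.

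\smallskip
\noindent
\emph{Step 2: \eqref{nec} implies \eqref{cond}.} By \eqref{sik}, $\si(D_0^c)<\infty$ forces $\alpha>0$. Let $I:=\{1\}\cup\{i\geq2:H_i<\frac34\}$. For large dyadic $N$, let $S_N$ be the set of $\zeta$ such that
\begin{itemize}
\item $N\leq|\eta_i|<2N$ for $i\in I$, and $|\eta_i|\leq1$ for $i\notin I$;
\item $N^2\leq|\xi|<2N^2$ if $H_0<\frac34$, and $|\xi|\leq1$ otherwise.
\end{itemize}
Consider the pairs $\zeta,\zeta'\in S_N$ for which every coordinate of $\zeta+\zeta'$ has modulus at most $1/d$. For these pairs, $\zeta+\zeta'\in D_0$, $(\eta\cdot\eta')^2\asymp N^4$ and $|L(\zeta)|^2|L(\zeta')|^2\asymp N^8$. Their $\mu\otimes\mu$-measure is a product over the coordinates. Each $i\in I$ contributes a factor of order $N^{3-4H_i}$, each $i\notin I$ a constant, and $\xi$ a factor of order $N^{2(3-4H_0)_+}$. Thus $\Phi(S_N)\gtrsim N^{\theta-4}$.

The sets $S_N$ are disjoint, and $|1+L|\leq3$ on $D_0$. Therefore $\vr(D_0^c)^2\gtrsim\sum_NN^{\theta-4}$, which forces $\theta<4$.
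\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main-frac}]
It remains to treat the moments. We use the usual confinement of the Brownian path to a small ball, as in \cite{HHNT}. By the proof of Lemma \ref{lem:test}, $u(t,x)$ has the law of $Z:=\lim_nZ^n_t$.

Let $S:=\{|\xi|\leq1/(2t),\ |\eta|\leq N\}$ and $h:=\la\1_S$, with $\la>0$. For $0\leq s\leq t$ and $|y|\leq1/(2N)$,
\[
V_h(s,y)=\la\int_S\cos(\xi s+\eta\cdot y)\,\mu(d\zeta)\geq\tfrac12\la\,\mu(S).
\]
A Brownian motion stays in $\{|y|\leq1/(2N)\}$ up to time $t$ with probability at least $e^{-C(1+tN^2)}$. H\"older's inequality and \eqref{CM} give
\[
\|Z\|_{L^p}\exp\Big(\frac{\la^2\mu(S)}{2(p-1)}\Big)\geq\E[Z\ce(h)]=\bE\exp\int_0^tV_h(s,X_s)ds\geq\exp\Big(\frac{\la t\mu(S)}2-C(1+tN^2)\Big).
\]
With $\la=(p-1)t/2$ we obtain
\[
\log\|Z\|_{L^p}\geq\tfrac18(p-1)t^2\mu(S)-C(1+tN^2).
\]
Here $\mu(S)=c_tN^{2(d-H_1-\dots-H_d)}$, and the exponent exceeds $2$. It suffices to let $N\to\infty$.
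\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Spatial white noise corresponds to $H_0=1$ and $H_1=\dots=H_d=\frac12$. Then $\alpha=2-d/2$ and $\theta=d$, so \eqref{cond} means $d\leq3$.

Let $f$ be a Schwartz function with compactly supported Fourier transform. Then $\dot B(f)=W(h)$ for some $h\in\ch_b$ with $V_h=f$. Such functions are dense in the Schwartz space, so they determine laws on $\mathcal S'(\R^3)$. Take $u_0=\delta_y$ and a bridge $X$ from $y$ to $x$. By \eqref{shift}, the law of $\dot B+\int_0^t\delta_{X_s}ds$ has density $u(t,x)/p_t(x-y)$ with respect to the law of $\dot B$. For a Brownian motion from $y$, the density is $\int u(t,x)dx$. Both densities are almost surely positive.
\end{proof}

\section{Optimality and possible improvements}\label{sec:opt}

\subsection{Proof of Theorem \ref{main}$(iii)$}

The factor $k$ produced by the discretization reflects the thick points of Brownian motion \cite{DPRZ}. Some balls of radius $2^{-k}$ are occupied about $k$ times longer than usual. We construct a noise in which these balls can be detected.

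Let $d=5$, $k_j:=2^j$, $N_j:=2^{k_j}$ and $q_j:=j/k_j$. Consider the time-independent noise with covariance and spectral measure
\[
\Gamma:=\sum_{j\geq1}\frac{q_j}{N_j}\,p_{N_j^{-2}}\geq0,\qquad\mu=\delta_0(d\xi)\sum_{j\geq1}\frac{q_j}{N_j}\,e^{-|\eta|^2/N_j^2}\frac{d\eta}{(2\pi)^5}.
\]

\noindent
\emph{Step 1: Size of the shells.} On $\{2^{k-1}<|\eta|\leq2^k\}$ the spectral density is $\lesssim2^{-k}b_k$, where $b_k:=\sum_jq_j2^{-|k-k_j|}$. Hence $\si_k\lesssim b_k$, and
\[
\vr_k^2\lesssim(2^{-k}b_k)^2\,2^{-4k}\,2^{5k}\int_{|y|\leq2^{k+1}}\frac{dy}{(1+|y|^2)^2}\lesssim b_k^2 .
\]
For $0\leq\gamma<1$ this gives $\sum_kk^\gamma(\si_k+\vr_k)\lesssim\sum_jj\,2^{-j(1-\gamma)}<\infty$.

\smallskip
\noindent
\emph{Step 2: A statistic.} Let $\phi$ be an even Schwartz probability density on $\R^5$, with $\hat\phi$ supported in the unit ball. Set $\phi_j:=N_j^5\phi(N_j\,\cdot)$ and $B_j:=\phi_j*\dot B$. This field is $\cf_{k_j}$-measurable. Since $N_{j+1}=N_j^2$, its variance satisfies
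\[
v_j\leq\mu(|\eta|\leq N_j)\lesssim\sum_{i\leq j}q_iN_i^4+N_j^5\sum_{i>j}N_i^{-1}\lesssim q_jN_j^4 .
\]
Moreover $\E|B_j(x)-B_j(y)|^2\leq v_jN_j^2|x-y|^2$. Dudley's entropy bound therefore gives
\[
\E\sup_{|x|\leq j}|B_j(x)|\lesssim\sqrt{v_j\log(jN_j)}\lesssim\sqrt j\,N_j^2 .
\]
So $U_j:=(jN_j^2)^{-1}\sup_{|x|\leq j}|B_j(x)|$ tends to $0$ in probability.

\smallskip
\noindent
\emph{Step 3: Detection.} Fix $T>0$. The shift by $A^{k_j}_T(X)$ adds $\int_0^T(\phi_j*\Gamma)(x-X_s)ds$ to $B_j(x)$. The function $\phi_j*\Gamma$ is nonnegative, and it is at least $c\,q_jN_j^4$ on the ball of radius $1/N_j$.

Cut $[0,T]$ into intervals of length $c'k_jN_j^{-2}$. If $c'$ is small, then on each interval the path stays within $1/N_j$ of its starting point with probability $\gtrsim N_j^{-1}$. These events are independent, and their number is of order $N_j^2/k_j$. With probability tending to one, at least one of them occurs, at a starting point $x$ with $|x|\leq j$. At that point the shift adds at least $cc'q_jk_jN_j^2=cc'jN_j^2$ to $B_j(x)$.

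Hence $U_j(W+A^{k_j}_T(X))\geq cc'-U_j$ with probability tending to one. By Lemma \ref{lem:test}, there is no solution on $(0,T]$ for $u_0=1$ or $u_0=\delta_0$.\qed

\subsection{Open issues}

Two questions are not settled by our arguments.

\smallskip
\noindent
\emph{Vanishing of the limit.} When \eqref{nec} fails, we have shown that the martingales $u^n(t,x)$ cannot all be uniformly integrable. We have not shown that they converge to $0$, although we expect this for fractional noise.

\smallskip
\noindent
\emph{The logarithmic window.} For a general noise that satisfies \eqref{nec} but not \eqref{suff}, we have no exact criterion. The example above suggests that such a criterion must take the extreme values of the noise into account.

\end{document}
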